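\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Genericity of Morse geodesics in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated group is hyperbolic if and only if the geodesics from the identity to generic elements are Morse with a common gauge. For axes of generic elements, the same characterization holds among acylindrically hyperbolic groups, with exponential rates. It fails in general: we construct a non-hyperbolic group in which all nontrivial elements have Morse axes with a common gauge.
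\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$, and let $B(n)$ be the ball of radius $n$ about the identity $e$ in the Cayley graph. If $G$ is hyperbolic, all geodesics are (strongly) contracting with a single constant. Chawla, Choi and Tiozzo \cite{CCT} proved a statistical converse: if $G$ is not hyperbolic, then for every $D$ the proportion of elements of $B(n)$ with a $D$-contracting axis decays exponentially. Here an \emph{axis} of $g$ is a bi-infinite geodesic at finite Hausdorff distance from $\langle g\rangle$.

Contraction is a restrictive condition, and it depends on $S$. For instance, pseudo-Anosov mapping classes need not be contracting \cite{RV}. Its quasi-isometry invariant counterpart is the Morse property. We call a path a \emph{$Q$-quasi-geodesic} if each of its subpaths is at most $Q$ times as long as the distance between its endpoints. A geodesic $\gamma$ is \emph{$(Q,\mu)$-weakly Morse} (cf.\ \cite{DSZ}) if every $Q$-quasi-geodesic with endpoints on $\gamma$ stays within distance $\mu$ of $\gamma$. Given a function $M\colon[1,\infty)\to[1,\infty)$, called a \emph{gauge}, $\gamma$ is \emph{$M$-Morse} if it is $(Q,M(Q))$-weakly Morse for all $Q$. Allowing additive constants gives the same notion up to a change of gauge. Contracting geodesics are Morse with a polynomial gauge.

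In this paper we ask whether the theorem of \cite{CCT} holds with Morse in place of contracting. The question can be posed for the geodesic from $e$ to $g$ or for the axis of $g$, and the answers differ. Let $X_M$ be the set of $g\in G$ for which some geodesic $[e,g]$ is a subsegment of an $M$-Morse geodesic.

\begin{thm}\label{thm:main}
Let $G$ be any group with a finite symmetric generating set $S$.
\begin{enumerate}
\item If $G$ is hyperbolic, then $X_M=G$ for some gauge $M$.
\item If $G$ is not hyperbolic, then for every gauge $M$ either $X_M$ is finite or
\[
\frac{\#(X_M\cap B(n))}{\#B(n)}\le \exp\big(-n^{1-o(1)}\big).
\]
The decay is exponential if $M(Q)=O(\exp(Q^\alpha))$ for some $\alpha<1/2$. It is exponential for every $M$ if $G$ is acylindrically hyperbolic.
\end{enumerate}
\end{thm}

\begin{cor}
A finitely generated group is hyperbolic if and only if $X_M$ has positive upper density for some $M$. A non-hyperbolic group with an infinite Morse geodesic satisfies $\#B(n)\ge\exp(n^{1-o(1)})$.
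\end{cor}

Item (1) is the Morse lemma. In item (2), we assume neither an action on a hyperbolic space nor a local-to-global property. For axes we have the following two results.

\begin{thm}\label{thm:axes}
There is an absolute constant $Q$ with the following property. Let $G$ be finitely generated, acylindrically hyperbolic and not hyperbolic. Then for every $S$ and $\mu$, the proportion of elements of $B(n)$ with a $(Q,\mu)$-weakly Morse axis decays exponentially. In particular, so does the proportion with an $M$-Morse axis, for every gauge $M$.
\end{thm}

\begin{thm}\label{thm:example}
There are a two-generated, torsion-free, non-hyperbolic group $G$ and a gauge $M$ such that every nontrivial element of $G$ has an $M$-Morse axis.
\end{thm}

A group which is not virtually cyclic and has a contracting element is acylindrically hyperbolic \cite{BBF}. Hence Theorem \ref{thm:axes} contains the non-hyperbolic case of the main theorem of \cite{CCT}; the hyperbolic case goes back to \cite{GTT}. Theorem \ref{thm:example} shows that the Morse version of that theorem is false without a hypothesis on $G$.

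Morse elements with unrestricted gauge are generic in acylindrically hyperbolic groups by Choi \cite{Choi}, and exponentially generic by Ding and Yang \cite{DY2}, extending Yang's result for contracting elements \cite{Yang}. Thus in $\mathrm{Out}(F_3)$, say, and for any generating set, exponentially few elements fail to be Morse, and exponentially few are Morse with a prescribed gauge. Growth gaps for a single stable subgroup, which is a subset of some $X_M$, were obtained in \cite{CRSZ,HL} for Morse local-to-global groups; see also \cite{Rag}. Ol'shanskii, Osin and Sapir \cite{OOS} built Tarski monsters in which all nontrivial elements are Morse. The new feature of Theorem \ref{thm:example} is the common gauge.

The counting follows the idea of \cite{CCT} of inserting a bad segment $f$ at many places along a good geodesic. There, contracting segments keep the resulting path aligned. Morse segments cannot do this in general, since paths that are locally Morse may close up. We therefore insert $f$ only along a Cantor set of dimension close to $1$, so that long Morse segments survive at every scale. Connectors whose length grows with the scale also appear in \cite{DY1}. For Theorem \ref{thm:axes} we combine this count with an estimate on stable lengths from \cite{DY2}. For Theorem \ref{thm:example} we make every element conjugate to a power of one element $h$, by the familiar alternation of HNN extensions and small cancellation quotients (see \cite{Osin10}). The work lies in keeping $h$ Morse.

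\subsection*{A logarithmic threshold}
The count uses only one quasi-geodesic constant, and it allows $\mu$ to grow. Let $a_n(Q,\mu)$ be the number of $g$ of length $n$ for which some $[e,g]$ is a subsegment of a $(Q,\mu)$-weakly Morse geodesic. Recall that a group is \emph{lacunary hyperbolic} if one of its asymptotic cones is an $\mathbb R$-tree, and that finitely presented lacunary hyperbolic groups are hyperbolic \cite{OOS}.

\begin{thm}\label{thm:log}
Let $0<\epsilon<1$ and $Q=4\cdot10^7\epsilon^{-2}$. If $G$ is not hyperbolic, then for every $\mu\ge1$ and all large $n$,
\[
a_n(Q,\mu)\le \exp(-n^{1-\epsilon})\,\#B(n).
\]
If $G$ is not lacunary hyperbolic, then there is $c>0$ such that the same inequality holds with $\mu=c\log n$.
\end{thm}

The order $\log n$ cannot be increased. Indeed, the syllables of a generic element of $\Z^2*\Z$ have length $O(\log n)$, so its geodesics are $(Q,O(\log n))$-weakly Morse.

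\subsection*{A remark on the rate}
We have not been able to replace $n^{1-o(1)}$ by a linear function in Theorem \ref{thm:main} for all groups and all gauges at once. Doing so would show that every non-hyperbolic group with an infinite Morse geodesic has exponential growth, which to our knowledge is open.

\section{Preliminaries}

We view the Cayley graph as a geodesic space with metric $d$, and write $|g|=d(e,g)$. Paths are piecewise geodesic and parametrized by length, and $|p|$ is the length of a path $p$. Our first lemma is a version of the recurrence property of Morse geodesics \cite{DMS,ADT}.

\begin{lem}\label{lem:detour}
Let $\tau\subseteq\sigma$ be subsegments of a $(Q,\mu)$-weakly Morse geodesic $\gamma$. If a path $q$ joins the endpoints of $\sigma$ and $d(q,\tau)>\mu$, then $|q|\ge Q(|\tau|-2\mu)$.
\end{lem}

\begin{proof}
Weight lengths by $1$ on the image of $q$ and by $Q$ elsewhere. Let $q'$ be a path of least weighted length joining the endpoints of $\sigma$. Its weighted length is at most $|q|$. By minimality it is a $Q$-quasi-geodesic, so it stays within $\mu$ of $\gamma$.

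Let $\gamma_-$ and $\gamma_+$ be the closed parts of $\gamma$ before and after $\tau$, with $q'$ starting on $\gamma_-$. Let $x_1$ be the last point of $q'$ within $\mu$ of $\gamma_-$, and let $x_2$ be the first point from $x_1$ on that is within $\mu$ of $\gamma_+$. The part of $q'$ between them has length at least $|\tau|-2\mu$. Its interior is within $\mu$ of $\tau$, so it misses $q$ and has weight $Q$.
\end{proof}

A \emph{family} is a collection $\X$ of geodesic segments closed under taking subsegments, reversal and translation. It is \emph{$(Q,\mu)$-stable} if each member is a subsegment of a $(Q,\mu)$-weakly Morse geodesic.

\begin{lem}\label{lem:step}
Let $\X$ be $(Q,\mu)$-stable. Let $q$ be a path with a subpath $\sigma\in\X$ of length $5s$, where $Q(s-2\mu)>2|q|$. Suppose that the middle three fifths of $\sigma$ are more than $\mu$ away from the parts of $q$ before and after $\sigma$. Then the endpoints of $q$ are at least $s-2\mu$ apart.
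\end{lem}

\begin{proof}
Close up $q$ by a geodesic $\alpha$. The complement of $\sigma$ in this closed path has length at most $2|q|$. By Lemma \ref{lem:detour} it comes within $\mu$ of both the second and the fourth fifth of $\sigma$. It can only do so along $\alpha$.
\end{proof}

\begin{definition}\label{def:good}
A \emph{scale function} for $\X$ is a continuous nonincreasing function $\delta\colon(0,\infty)\to(0,1/20]$ such that $\delta(m)m$ is strictly increasing and unbounded, and such that for all $m$ at least some $m_0$ the family $\X$ is $(Q(m),\mu(m))$-stable, where
\[
Q(m)=10^5\delta(m)^{-2},\qquad \mu(m)=10^{-5}\delta(m)^3m\ge1.
\]
A path is \emph{$(\delta,\Lambda)$-good} if each of its subpaths of length $m\ge\Lambda$
\begin{itemize}
\item[(G1)] contains a subpath in $\X$ of length at least $\delta(m)m$, and
\item[(G2)] has endpoints at distance at least $\delta(m)m/10$.
\end{itemize}
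\end{definition}

A constant $\delta\le1/20$ is a scale function for any $(10^5\delta^{-2},\mu)$-stable family with $\mu\ge1$, with $m_0=10^5\delta^{-3}\mu$.

\begin{lem}\label{lem:fellow}
There is $C=C(\delta,\Lambda,m_0)$ such that a $(\delta,\Lambda)$-good path $p$ is within Hausdorff distance $C$ of every $3$-quasi-geodesic $\alpha$ with the same endpoints. If $\delta$ is constant, we may take $C=O_\delta(\Lambda+m_0)$.
\end{lem}

\begin{proof}
Let $p(t)$ be a point of $p$ farthest from $\alpha$, at distance $D>0$. Define $m$ by $\delta(m)m=100D$ and write $\delta=\delta(m)$. We show that $m<m_0$ or $\delta^2m<600\Lambda$. This bounds $D$, because $\delta^2m\ge(\delta m)^{1/2}$ for $m\ge m_0$.

Suppose otherwise. By (G1), $p[t,t+D/2]$ contains some $\sigma\in\X$ of length $\delta D/2=\delta^2m/200$. Let $\tau$ be its middle third. Let $q$ be the part of $p$ with parameters in $[t-m,t+m]$. Close up $q$ by two shortest geodesics to $\alpha$ and a subpath of $\alpha$. The closed path has length at most $8m+8D<9m$, which is less than $Q(m)(|\tau|-2\mu(m))$. By Lemma \ref{lem:detour}, the complement of $\sigma$ in it comes within $\mu(m)$ of $\tau$.

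However, $\alpha$ is at least $D/2>\mu(m)$ away from $\tau$. A nontrivial connecting geodesic starts at $p(t\pm m)$, which by (G2) is at least $10D$ from $p(t)$, so it stays $8D$ away from $\tau$. Finally, the points of $q$ outside $\sigma$ are at least $\delta^2m/600\ge\Lambda$ from $\tau$ along $p$. By (G2) their distance to $\tau$ is at least $\delta^3m/6000>\mu(m)$. This is a contradiction.

Conversely, let $x$ lie on $\alpha$. By connectedness, some point of $p$ is within $D$ of both parts into which $x$ cuts $\alpha$. Since $\alpha$ is a $3$-quasi-geodesic, this point is within $4D$ of $x$.
\end{proof}

We now choose the segment to be inserted. Let $Q_0=4\cdot10^7$ and let $\X$ be $(Q_0,\mu)$-stable, with $\mu\ge1$. A \emph{chain} is a concatenation of at most five geodesic pieces, such that each piece longer than $\mu$ belongs to $\X$ and no two consecutive pieces are longer than $\mu$.

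\begin{lem}\label{lem:f}
If $G$ is not hyperbolic, then some $f\in G$ is not joined to $e$ by a chain. If $G$ is not lacunary hyperbolic, we can take $|f|\le A_0\mu$, where $A_0$ depends only on $G$ and $S$.
\end{lem}

\begin{proof}
Suppose that two points are joined by a chain. Choose such a chain $p$ whose length is within $\mu$ of the infimum. We claim that $d(p(t),p(t'))>\mu$ whenever $|t-t'|>3\mu$. This is clear if the two points lie on the same piece or on consecutive pieces. Otherwise, if the claim failed, replacing $p[t,t']$ by a geodesic would give a chain shorter by more than $2\mu$.

A subpath of $p$ of length $m\ge200\mu$ contains a member of $\X$ of length $m/5$. By the claim and Lemma \ref{lem:step}, its endpoints are at least $m/50$ apart. So $p$ is $(1/20,200\mu)$-good. By Lemma \ref{lem:fellow}, any two $3$-quasi-geodesics with the same endpoints as $p$ are within Hausdorff distance $C_0\mu$, where $C_0$ is absolute.

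Now suppose that all elements of length less than $r$ are joined to $e$ by chains. Take a geodesic triangle with vertices $x,y,z\in G$ and sides shorter than $r$, and let $w$ be a point of $[x,y]$ nearest to $z$. The paths $[x,w]\cup[w,z]$ and $[y,w]\cup[w,z]$ are $3$-quasi-geodesics. Hence $[x,y]$ lies within $C_0\mu$ of $[x,z]\cup[y,z]$, and the triangle is $C_0\mu$-slim. Taking $r=\infty$ proves the first assertion. If the second failed, this would apply to sequences $r_i,\mu_i$ with $r_i/\mu_i\to\infty$. An asymptotic cone with scaling factors $\sqrt{r_i\mu_i}$ would then be an $\mathbb R$-tree.
\end{proof}

\section{Counting}

Throughout this section $G$ is not hyperbolic, and $\delta$ is a scale function for a family $\X$. Put $\mu=\mu(m_0)$, so that $\X$ is $(Q_0,\mu)$-stable. Fix $f$ as in Lemma \ref{lem:f}, together with a geodesic word for it, and put $\ell=|f|$. Note that $\ell>\mu$. Let $a_n$ be the number of $g\in G$ of length $n$ joined to $e$ by a member of $\X$.

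\begin{prop}\label{prop:count}
There is $L$ such that for all $n\ge4L$ we have $a_n\le\exp(-N)\,\#B(n)$, where
\begin{equation}\label{eq:N}
N\ge\frac{n}{20L}\exp\Big(-10\sum_{0\le i\le\log_2n}\delta(2^i)\Big).
\end{equation}
If $\delta$ is constant, we can take $L\le\exp(K\ell)$, where $K$ depends only on $\delta$ and $\#S$.
\end{prop}

Set $\Lambda=100(\ell+\mu)$. The constants $\Lambda',C,C',C_1,C_2,A$ below do not depend on $L$ or $n$, and they are $O_\delta(\ell)$ when $\delta$ is constant. We choose the integer $L$ larger than ten times their sum, larger than $\Lambda$, and such that
\begin{equation}\label{eq:L}
L\ge3\,\#B(C')\,\#B(\ell).
\end{equation}
This is compatible with the last assertion of the proposition.

Define
\[
n_0=L,\qquad s_i=\max\{L,\lceil20\delta(n_i)n_i\rceil\},\qquad n_{i+1}=2n_i+s_i.
\]
The sequence $s_i$ is nondecreasing and $s_i\le n_i$. A \emph{block of level $0$} is an interval of length $L$. A \emph{block of level $i+1$} is an interval of length $n_{i+1}$ made of two blocks of level $i$ separated by a gap of length $s_i$. Choose $j$ with $n_j\le n-2L<n_{j+1}$, and regard $[L,L+n_j]$ as a block of level $j$. It contains $N=2^j$ blocks of level $0$. Since $n_j\ge n/6$ and
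\[
n_{i+1}\le2n_i\big(1+2^{-i-1}+10\delta(2^i)\big),
\]
inequality \eqref{eq:N} holds.

A \emph{marking} is a choice of one of the first $L$ integers in each block of level $0$. There are $L^N$ markings $t_1<\dots<t_N$. The marks are at least $L$ apart, and at least $L$ from $0$ and $n$.

\begin{lem}\label{lem:porous}
Every interval $I\subseteq[0,n]$ of length $m$ contains an open interval of length at least $2\delta(m)m$ without marks.
\end{lem}

\begin{proof}
If $m<3L$, then $I$ contains at most three marks, and we get length $m/4$. Otherwise let $i\le j$ be maximal with $3n_i\le m$, so that $m\le9n_i$. If $I$ meets two blocks of level $i$, it contains a gap of length at least $s_i$. If not, it contains an unmarked interval of length $(m-n_i)/2\ge s_i$. Finally, $s_i\ge20\delta(n_i)n_i\ge2\delta(m)m$.
\end{proof}

For each $g$ counted by $a_n$, fix a geodesic $[e,g]\in\X$. Given a marking, cut its label at the marks into words $w_0,\dots,w_N$. The associated \emph{inserted path} starts at $e$ and is labeled
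\[
w_0\,f\,w_1\,f\cdots f\,w_N.
\]
The initial vertices $z_1,\dots,z_N$ of the copies of $f$ are its \emph{insertion points}.

\begin{lem}\label{lem:good}
Inserted paths are $(\delta,\Lambda)$-good.
\end{lem}

\begin{proof}
Let $q$ be a subpath of length $m\ge\Lambda$. Its part outside the copies of $f$ corresponds to an interval of some length $m'$, with $m\le m'+\ell(m'/L+1)$. Hence $m/2\le m'\le m$, and Lemma \ref{lem:porous} gives (G1).

For (G2), suppose first that $m<L$. Then $q$ meets at most one copy of $f$, so it consists of part of that copy and at most two \emph{arms} in $\X$. The longer arm $\sigma$ has length $5s\ge m/3$. Its middle three fifths are at least $s-\ell>\mu$ from the copy of $f$. They are also more than $\mu$ from the other arm, since otherwise the endpoints of $f$ would be joined by a chain. By Lemma \ref{lem:step}, the endpoints of $q$ are at least $s-2\mu\ge m/30$ apart.

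Choose $\Lambda'\ge m_0$ with $\delta(\Lambda')\Lambda'\ge5\Lambda$. Let $m\ge L\ge\Lambda'$, and assume inductively that (G2) holds for lengths between $\Lambda$ and $m-\Lambda$. By (G1), $q$ contains $\sigma\in\X$ of length $5s=\delta(m)m$, and $s\ge\Lambda$. The distance along $q$ from a point in the middle three fifths of $\sigma$ to a point outside $\sigma$ lies between $s$ and $m-s$. By induction, the actual distance is at least
\[
\delta(s)s/10\ge\delta(m)^2m/50>\mu(m).
\]
Lemma \ref{lem:step}, applied with $(Q(m),\mu(m))$, shows that the endpoints of $q$ are at least $s-2\mu(m)\ge\delta(m)m/10$ apart.
\end{proof}

\begin{lem}\label{lem:match}
There is $C'$ with the following property. If two inserted paths $p,p'$ end at the same point, then their insertion points satisfy $d(z_i,z_i')\le C'$ for all $i$.
\end{lem}

\begin{proof}
Let $C$ be given by Lemma \ref{lem:fellow}. Then $p$ and $p'$ are within Hausdorff distance $C_1=2C$. Choose $A\ge3\Lambda$ with $\delta(A/3)A/30>C_1+\mu$, and $C_2\ge\Lambda$ with $\delta(C_2)C_2/10>3A$. Put $C'=A+2\ell+C_1+C_2$.

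Suppose that some $z_i$ is more than $C'$ from all insertion points of $p'$. Let $q$ be the subpath of $p$ made of the $i$-th copy of $f$ and an arm of length $A$ on each side. Join its endpoints to $p'$ by geodesics of length at most $C_1$, and let $q'$ be the subpath of $p'$ between their feet. The endpoints of $q'$ are at most $3A$ apart, so $|q'|\le C_2$ by (G2). By the choice of $C'$, the path $q'$ meets no copy of $f$ in $p'$. Thus $q'\in\X$ and $|q'|\le3A$. We have formed a closed path of length at most $6A$.

Let $\tau$ be the middle third of either arm. By Lemma \ref{lem:detour}, the complement of that arm in the closed path comes within $\mu$ of $\tau$. By (G2) and the choice of $A$, both endpoints of $q$, and all points of $q$ off that arm, are more than $C_1+\mu$ from $\tau$. So it is $q'$ that comes within $\mu$ of $\tau$. Since this holds for both arms, $z_i$ and $z_if$ are joined by a chain: follow one arm, cross to $q'$, follow $q'$, cross to the other arm and follow it. This contradicts the choice of $f$.

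Thus each $z_i$ is within $C'$ of some $z'_{k(i)}$. By Lemma \ref{lem:fellow}, $z_i$ is within $C$ of a geodesic $[e,z_{i+1}]$. Therefore
\[
|z_{i+1}|-|z_i|\ge d(z_i,z_{i+1})-2C\ge L-\ell-2C>2C',
\]
and likewise for $p'$. It follows that $k$ is strictly increasing, so $k(i)=i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Send each pair consisting of an element $g$ and a marking to the endpoint of its inserted path. This point lies in $B(n+N\ell)$. The endpoint and the insertion points determine the group elements $w_0,\dots,w_N$. These determine $g$, and their lengths determine the marking. By Lemma \ref{lem:match}, each fiber has at most $\#B(C')^N$ elements. Hence
\[
a_nL^N\le\#B(C')^N\,\#B(n+N\ell)\le\big(\#B(C')\,\#B(\ell)\big)^N\,\#B(n),
\]
and \eqref{eq:L} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $\X$ consist of the subsegments of $(Q,\mu)$-weakly Morse geodesics, and take $\delta=\epsilon/20$. Then \eqref{eq:N} gives $N\ge n^{1-3\epsilon/4}/(40L)$. This exceeds $n^{1-\epsilon}$ once $n$ is large and $L\le n^{\epsilon/8}$, which proves the first assertion. For the second, Lemma \ref{lem:f} allows $L\le\exp(KA_0\mu)$. So we may take $c=\epsilon/(8KA_0)$.
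\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), except the acylindrically hyperbolic case]
Let $\X$ consist of the subsegments of $M$-Morse geodesics, and suppose that $X_M$ is infinite. Then $a_n\ge1$ for all $n$. Fix a small $\epsilon>0$. By Theorem \ref{thm:log}, for large $n$ we have $a_n\le\exp(-n^{1-\epsilon})\#B(n)$, and in particular $\#B(n)\ge\exp(n^{1-\epsilon})$. Separating the elements of length at most $n^{1-2\epsilon}$ from the others gives
\[
\frac{\#(X_M\cap B(n))}{\#B(n)}\le\exp\big(O(n^{1-2\epsilon})-n^{1-\epsilon}\big)+n\exp(-n^{1-3\epsilon}).
\]
As $\epsilon$ is arbitrary, the first bound follows.

Now let $M(Q)=O(\exp(Q^\alpha))$ with $\alpha<1/2$. Choose $1<\beta<2$ with $2\alpha\beta<1$, and put $\delta(m)=\frac1{20}\log^{-\beta}(10+m)$. Then $M(Q(m))=m^{o(1)}$ while $\mu(m)=m^{1-o(1)}$, so $\delta$ is a scale function for $\X$. The series $\sum_i\delta(2^i)$ converges, so $1\le a_n\le\exp(-cn)\#B(n)$ for some $c>0$ and all large $n$. Thus $X_M$ has a strictly smaller exponential growth rate than $G$.
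\end{proof}

\section{Acylindrically hyperbolic groups}

Let $G$ be finitely generated and acylindrically hyperbolic, and let $\lambda=\lim\frac1n\log\#B(n)>0$. By submultiplicativity, $\#B(n)\ge\exp(\lambda n)$. We need an upper bound with a small correction term. Inequality \eqref{eq:amb} below is essentially Schesler's linear bound on ambiguity \cite{Sch}; compare also \cite[Theorem B]{DY1}.

\begin{lem}\label{lem:growth}
We have $\#B(n)=O(n\exp(\lambda n))$.
\end{lem}

\begin{proof}
Take a non-elementary acylindrical action on a hyperbolic space with basepoint $o$. Let $f_1,f_2,f_3$ be high powers of three independent loxodromic elements. There is $K$, independent of the powers, with the following property: for any $x,y\in G$, some $f=f_i$ makes both Gromov products $(x^{-1}o,fo)_o$ and $(f^{-1}o,yo)_o$ at most $K$. Indeed, each of the two conditions excludes at most one $i$. As the powers are high, a geodesic $[o,xfyo]$ then passes within $K'$ of $xo$ and $xfo$, where $K'$ is also independent of the powers.

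Consider the resulting map $(x,y)\mapsto xfy$ on $B(n)^2$. Given its value, there are $O(n)$ possibilities for $f$ and for the positions of the two nearby points on a fixed geodesic $[o,xfyo]$, rounded to integers. If $x$ and $x'$ give the same data, then $x^{-1}x'$ moves both $o$ and $fo$ by at most $2K'+1$. By acylindricity this leaves boundedly many $x$, and $x$ determines $y$. Therefore, for some $C$,
\begin{equation}\label{eq:amb}
\#B(n)^2\le Cn\,\#B(2n).
\end{equation}
So $b(n)=\#B(n)/(2Cn)$ satisfies $b(n)^2\le b(2n)$, and $b(n)\le\lim_jb(2^jn)^{2^{-j}}=\exp(\lambda n)$.
\end{proof}

Assume now that $G$ is not hyperbolic. Let $Q$ be the constant of Theorem \ref{thm:log} for $\epsilon=1/2$, and fix $\mu\ge1$. By that theorem and Lemma \ref{lem:growth}, $a_n(Q,\mu)<\exp(\lambda n)$ for some $n$. The sequence $a_n(Q,\mu)$ is submultiplicative, so
\begin{equation}\label{eq:gap}
a_n(Q,\mu)=O(\exp(\lambda'n))\quad\text{for some }0<\lambda'<\lambda.
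\end{equation}
Taking $\mu=M(Q)$ completes the proof of Theorem \ref{thm:main}.

To pass to axes, write $\|g\|=\lim|g^k|/k$ for the stable length. We use the following theorem of Ding and Yang \cite[Theorem B]{DY2}, here and nowhere else: in a finitely generated acylindrically hyperbolic group, for every $S$ and $\epsilon>0$, the proportion of $g\in B(n)$ with $\|g\|<(1-\epsilon)|g|$ decays exponentially.

\begin{proof}[Proof of Theorem \ref{thm:axes}]
Let $0<\epsilon\le1/4$. It suffices to count the $g\in B(n)$ that satisfy $\|g\|\ge(1-\epsilon)|g|$ and have a $(Q,\mu)$-weakly Morse axis $\gamma$. Let $p$ be the concatenation of the segments $g^k[e,g]$ for $k\in\Z$. A subpath of length $k|g|$ has endpoints at least $k\|g\|$ apart. Hence a subpath of any length $m$ has endpoints at least $(1-\epsilon)m-\epsilon n$ apart.

Suppose that the interior of such a subpath stays more than $\mu$ from $\gamma$, and that its endpoints are within $H\ge\mu$ of points $x,y\in\gamma$. Apply Lemma \ref{lem:detour} with $\sigma=[x,y]\subseteq\gamma$, and with $\tau$ obtained by removing length $3H$ from each end. We get
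\[
m+2H\ge Q\big(d(x,y)-8H\big)\ge Q\big(\tfrac34m-\epsilon n-10H\big),
\]
the first inequality being trivial when $d(x,y)\le 6H$. So $m\le2\epsilon n+21H$.

Since $p$ stays within some finite distance of $\gamma$, no ray of $p$ avoids the $\mu$-neighborhood of $\gamma$. Taking $H=\mu$ now shows that all of $p$ is within $\epsilon n+12\mu$ of $\gamma$. Thus $e$ and $g$ are within $r=\epsilon n+12\mu+1$ of vertices of $\gamma$. By \eqref{eq:gap}, the number of such $g$ is
\[
O\big(\#B(r)^2\exp(\lambda'(n+2r))\big).
\]
For small $\epsilon$, this is exponentially smaller than $\exp(\lambda n)$.
\end{proof}

\section{A group of uniformly Morse elements}

In this section $S=\{h^{\pm1},b^{\pm1}\}$. In any group containing these elements, an \emph{$S$-edge} joins $u$ to $us$ with $s\in S$, and an \emph{$S$-path} is a path of $S$-edges. Given a nonnegative function $\omega$ on $S$-edges, the \emph{$\omega$-length} of an $S$-path is the sum of $\omega$ along it. We will certify that $h$ is Morse by a function $\omega$ that is small far from $\langle h\rangle$, but gives length at least $|a|$ to every path from $u$ to $h^au$.

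\subsection{Dehn fillings}
Let $\Gamma\supseteq S$ be torsion-free and hyperbolic relative to finitely generated subgroups $P_1,P_2$. Fix finite generating sets of the $P_i$, and a finite generating set of $\Gamma$ containing these and $S$. Let $Z$ be the corresponding cusped space \cite{GM}, a locally finite hyperbolic graph. A \emph{filling} is the quotient $\bar\Gamma$ of $\Gamma$ by the normal closure of subgroups $N_i\lhd P_i$. A statement holds for \emph{long} fillings if it holds whenever the $N_i$ avoid a suitable finite subset of $\Gamma\setminus\{e\}$. By \cite{GM,Osin07}, in the form given in \cite[Theorem 2.1, Proposition 2.3]{AGM}, long fillings satisfy the following.
\begin{itemize}
\item[(F1)] The groups $\bar P_i=P_i/N_i$ embed in $\bar\Gamma$, which is hyperbolic relative to them.
\item[(F2)] The quotient map is injective on any prescribed finite set.
\item[(F3)] The cusped space $\bar Z$ is $\Delta$-hyperbolic, with $\Delta$ independent of the filling.
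\end{itemize}
Up to loops and multiple edges, $\bar Z$ is the quotient of $Z$ by the kernel.

Let $K$ be either some $P_i$, or $\langle w\rangle$ with $w$ loxodromic on $Z$. Let $\bar K$ be its image. We write $|\cdot|_K$ and $|\cdot|_{\bar K}$ for the word norms given by the fixed generators of $P_i$, or by $w$. Long fillings also satisfy:
\begin{itemize}
\item[(F4)] The set $\bar K$ (or its horoball, if $K=P_i$) is uniformly quasiconvex in $\bar Z$. For $v$ in any prescribed finite subset of $\Gamma$, $\bar v\in\bar K$ implies $v\in K$.
\end{itemize}
Indeed, for $K=\langle w\rangle$, (F2) shows that $a\mapsto\bar w^a$ reproduces the distances of $a\mapsto w^a$ up to any prescribed scale. So it is a uniform quasi-geodesic, by (F3) and the local-to-global principle. For $K=P_i$, the part of a horoball below a depth depending only on $\Delta$ is convex \cite[Lemma 3.26]{GM}. In both cases we get quasiconvexity, and a bound on $|\bar v|_{\bar K}$ in terms of $d_{\bar Z}(e,\bar v)$ that is independent of the filling. The second assertion then follows from (F2).

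\begin{lem}\label{lem:transfer}
Let $\epsilon>0$, and let $\omega\ge0$ be a $K$-invariant function on the $S$-edges of $\Gamma$. Suppose that for each $u\in\Gamma$ there is $C_u$ such that every $S$-path from $u$ to $\kappa u$, with $\kappa\in K$, has $\omega$-length at least $|\kappa|_K-C_u$. Then there is a finite set $\Phi\subseteq\Gamma$ such that the following holds for long fillings $\bar\Gamma$ generated by $S$.

For an $S$-edge of $\bar\Gamma$, let $\bar\omega$ be the maximum of $\epsilon$ and the values of $\omega$ on its lifts with both endpoints in $K\Phi$. Then every $S$-path from $u$ to $\kappa u$, with $u\in\bar\Gamma$ and $\kappa\in\bar K$, has $\bar\omega$-length at least $\lim_a|\kappa^a|_{\bar K}/a$.
\end{lem}

\begin{proof}
Distances in this proof are measured in $Z$ and $\bar Z$. Let $\Phi_r=\{v\in\Gamma:d(e,v)\le r\}$. For $u\in\bar\Gamma$ choose a nearest point $\rho(u)\in\bar K$. By (F3) and (F4), there are integers $C_1,C_2$ independent of the filling such that
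\[
d(u,u')+C_1\le d(u,\bar K)\quad\Longrightarrow\quad|\rho(u)^{-1}\rho(u')|_{\bar K}\le C_2.
\]
Choose an integer $r_1>C_1+2C_2/\epsilon$. Along an $S$-path of length $m$ whose vertices are at least $r_1$ from $\bar K$, the point $\rho$ moves by at most $\epsilon m/2+C_2$ in $\bar K$.

There is $C_3$ such that every $S$-path in $\Gamma$ from $\kappa_1v_1$ to $\kappa_2v_2$, with $\kappa_i\in K$ and $v_i\in\Phi_{r_1}$, has $\omega$-length at least $|\kappa_1^{-1}\kappa_2|_K-C_3$. To see this, fix an $S$-path from $v_2$ to $Kv_1$ for each of the finitely many pairs $(v_1,v_2)$ that admit one. Append its translate by $\kappa_2$ and use the hypothesis. Now choose an integer $r_2>r_1+(C_2+C_3)/\epsilon$, and put $\Phi=\Phi_{r_2}$.

Consider an $S$-path in $\bar\Gamma$ from $e$ to $\kappa\in\bar K$. An \emph{excursion} is a subpath that goes farther than $r_2$ from $\bar K$, and whose vertices are farther than $r_1$ except for its endpoints, which are at distance $r_1$. Its length $m$ is at least $2(r_2-r_1)$. So along it $\rho$ moves by at most $\epsilon m/2+C_2\le\epsilon m-C_3$, which is at most its $\bar\omega$-length minus $C_3$.

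Each subpath complementary to the excursions stays in $\bar K\bar\Phi$. It runs from $\rho(u)\bar v_1$ to $\rho(u')\bar v_2$, where $u,u'$ are its endpoints and $v_1,v_2\in\Phi_{r_1}$. By (F4) applied to $\Phi(S\cup\{e\})\Phi^{-1}$, it lifts to a path in $K\Phi$ from $\kappa_1v_1$ to $\kappa_2v_2$, with $\bar\kappa_1=\rho(u)$ and $\bar\kappa_2=\rho(u')$. So along it $\rho$ moves by at most its $\bar\omega$-length plus $C_3$. Summing, the whole path has $\bar\omega$-length at least $|\kappa|_{\bar K}-C_3$.

Finally, given a path from $u$ to $\kappa u$, concatenate $a$ of its translates. Extend the result to a path from $e$ to $\kappa^a$, using translates of a fixed $S$-path between $e$ and $u$. Apply the last estimate, divide by $a$ and let $a\to\infty$.
\end{proof}

\subsection{The inductive step}
Call a quotient $G$ of the free group on $h,b$ \emph{admissible} if it is torsion-free, hyperbolic and not cyclic, $h\ne e$, and the stable length with respect to $S$ satisfies $\|g\|_G\ge1$ for all $g\ne e$. In particular, $h$ is not a proper power. A \emph{toll} on $G$ is an $\langle h\rangle$-invariant function $\omega$ from $S$-edges to $[0,1]$ such that every path from $u$ to $h^au$ has $\omega$-length at least $|a|$. Recall that a hyperbolic group has finitely many conjugacy classes of stable length below any bound.

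\begin{prop}\label{prop:step}
Let $G$ be admissible with a toll $\omega$, and let $J\ge1$. Let $g\in G\setminus\{e\}$ be neither a proper power nor conjugate to $h^{\pm1}$. Then $G$ has an admissible quotient $\bar G$ with a toll $\bar\omega$ such that:
\begin{enumerate}
\item[(a)] $g$ and $h$ are conjugate in $\bar G$;
\item[(b)] every $\kappa\in\bar G$ with $\|\kappa\|_{\bar G}\le J$ is conjugate to the image of some $g'\in G$ with $\|g'\|_G=\|\kappa\|_{\bar G}$;
\item[(c)] $\bar\omega\le1/J$ off finitely many $\langle h\rangle$-orbits of edges, and every edge with $\bar\omega>\max\{1/J,1/\|g\|_G\}$ is the image of an edge of $G$ on which $\omega$ takes the same value.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The group $\Gamma$.} The subgroups $\langle h\rangle$ and $\langle g\rangle$ are maximal cyclic and not conjugate. So $G'=\langle G,s\mid s^{-1}hs=g\rangle$ is torsion-free and hyperbolic \cite{KM}, and so is $\Gamma=G'*\langle z\rangle$. Let $|\cdot|_0$ be the word norm on $\Gamma$ for $S\cup\{s,z\}$.

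View $\Gamma$ as a graph of groups with one vertex group $G$ and two loops. The edge groups are closed under taking roots in $G$. Hence a vertex of the Bass--Serre tree fixed by a nonzero power of an element is fixed by that element. Since $\langle h\rangle,\langle g\rangle$ is a malnormal family in $G$, the vertices fixed by $h$ are exactly $G$ and $sG$. Thus, for $w\in\Gamma$ and $a\ne0$:
\begin{equation}\label{eq:roots}
u^{-1}w^au\in G\ \Rightarrow\ u^{-1}wu\in G,\qquad\quad u^{-1}hu\in G\ \Rightarrow\ u\in G\cup sG.
\end{equation}

\emph{The peripheral subgroups.} Every non-cyclic subgroup of a torsion-free hyperbolic group contains a free subgroup of rank two that is malnormal and quasiconvex in the ambient group \cite[Theorem C]{Kap}. Apply this to $G<G'$. Inside the resulting free group, six long small cancellation words freely generate a malnormal subgroup \cite{Wise}. Let $H_1,H_2<G$ be generated by the first three and the last three of them. Then $H_1,H_2$ is a malnormal family of quasiconvex subgroups of $G'$. Taking the words long enough, we have
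\begin{equation}\label{eq:stretch}
|x|_0\ge4J\,|x|_{H_i}\qquad(x\in H_i).
\end{equation}
Put $P_1=H_1*\langle z\rangle$ and $P_2=H_2*\langle zs\rangle$, with their evident bases. These subgroups are quasiconvex in $\Gamma$. We check that they form a malnormal family.

Let $\T$ be the tree with vertices $uG'$ and an edge $u$ from $uG'$ to $uzG'$ for each $u\in\Gamma$. The edges belonging to $P_i$ form a $P_i$-invariant subtree $\T_i$. Let $\kappa\in P_i\cap cP_jc^{-1}$ be nontrivial. If $\kappa$ is elliptic, its unique fixed vertex lies in $\T_i\cap c\T_j$. After translating, we may assume that this vertex is $G'$ and that $c\in G'$. Then $\kappa\in H_i\cap cH_jc^{-1}$, so $i=j$ and $c\in P_i$.

If $\kappa$ is not elliptic, then $\T_i$ and $c\T_j$ share a line. For $i=j$ this gives $c\in P_i$. For $(i,j)=(1,2)$, we may assume that $c\in G'$ and that two edges are shared at the vertex $G'$. The shared outgoing edges correspond to $H_1\cap cH_2$, and the shared incoming ones to $H_1\cap cH_2s^{-1}$. Each of these sets has at most one element, by malnormality. If both are nonempty, then $c\in G$ and hence $s\in G$, which is false.

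So $\Gamma$ is hyperbolic relative to $P_1,P_2$ \cite[Theorem 7.11]{Bow}. An element of $P_i$ that is elliptic on $\T$ is conjugate into $H_i$. By \eqref{eq:stretch}, $h$ is therefore not parabolic, so it is loxodromic on $Z$.

\emph{The filling.} Let $x,y,y'$ be the basis of $H_i$, and put $W_i=xu_1xu_2\cdots xu_{20}$. Here the $u_k$ are distinct cube-free positive words in $y,y'$ of a common length $l$, for example factors of the Thue--Morse sequence. Then $W_i$ is cube-free. Let $\bar G$ be the filling that imposes $z=W_1$ and $zs=W_2$. These relators satisfy $C'(1/6)$ in $P_1$ and $P_2$ respectively, so the filling is long when $l$ is large. We take $l$ large enough for the finitely many applications of Lemma \ref{lem:transfer} below. Since $s$ and $z$ become words in $S$, the group $\bar G$ is a quotient of $G$, and (a) holds. By (F1), $\bar G$ is hyperbolic relative to the free groups $\bar P_i\cong H_i$. Hence it is hyperbolic and not cyclic.

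\emph{Proof of \textup{(c)}.} Extend $\omega$ to $\Gamma$ by the value $1/\|g\|_G$ on the $S$-edges of $sG$, and by $0$ on the remaining cosets of $G$. By \eqref{eq:roots}, an $S$-path from $u$ to $h^au$ with $a\ne0$ lies in $G$ or in $sG$. In the second case its label represents a conjugate of $g^a$ in $G$, so it has at least $|a|\,\|g\|_G$ edges. In both cases its $\omega$-length is at least $|a|$. Lemma \ref{lem:transfer}, with $K=\langle h\rangle$ and $\epsilon=1/J$, gives a toll $\bar\omega$ satisfying (c).

\emph{Parabolic elements.} We claim that $\|\kappa\|_{\bar G}>J$ for all nontrivial $\kappa\in\bar P_i$. Suppose that an $S$-path in $\Gamma$ joins $u$ to $\kappa'u$, with $\kappa'\in P_i$ nontrivial. Then $\kappa'$ fixes the vertex $uG'$, which must lie in $\T_i$. So $\kappa'\in pH_ip^{-1}$ for some $p\in P_i$ depending only on $u$. By \eqref{eq:stretch}, the path has length at least $4J|\kappa'|_{P_i}$ minus a constant depending on $u$. Lemma \ref{lem:transfer}, with $\omega\equiv\epsilon=1/(4J)$, gives
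\[
\|\kappa\|_{\bar G}\ge4J\lim_a|\kappa^a|_{\bar P_i}/a.
\]
We may assume that $\kappa$ is cyclically reduced in $H_i$. The norm $|\cdot|_{\bar P_i}$ is given by the generators $x,y,y',W_i$, all of which are cube-free. So multiplying a reduced word by a generator or its inverse raises the maximal number of disjoint occurrences of $\kappa^3$ by at most one. Hence $|\kappa^{3a}|_{\bar P_i}\ge a$, and $\|\kappa\|_{\bar G}\ge4J/3$.

\emph{Proof of \textup{(b)}.} Let $\kappa\ne e$ satisfy $\|\kappa\|_{\bar G}\le J$. Its stable translation length on $\bar Z$ is at most $J$. So it moves some vertex by at most a constant $J_1=J_1(J,\Delta)$. If that vertex had depth greater than $J_1$ in a horoball, then $\kappa$ would be parabolic, which we have excluded. Hence $\kappa$ is conjugate to the image of some $w\in\Gamma$ with $d_Z(e,w)\le3J_1$. This $w$ belongs to a finite list independent of the filling. It is neither trivial nor parabolic, so it is loxodromic.

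Let $\theta\in[1,\infty]$ be the minimum of $\|g'\|_G$ over the $g'\in G$ conjugate to $w$ in $\Gamma$, with $\theta=\infty$ if there are none. By \eqref{eq:roots}, any $S$-path from $u$ to $w^au$ has length at least $|a|\theta$. Lemma \ref{lem:transfer}, with $K=\langle w\rangle$, $\omega\equiv1/\theta$ and $\epsilon=1/(J+1)$, gives $\|\kappa\|_{\bar G}\ge\min\{\theta,J+1\}$. So $\theta\le\|\kappa\|_{\bar G}$. The reverse inequality is clear, and (b) follows.

By (b), all nontrivial elements of $\bar G$ have stable length at least $1$. In particular $\bar G$ is torsion-free. The toll shows that $h\ne e$, so $\bar G$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
Let $G_0$ be the free group on $h,b$, and enumerate its elements. Let $\omega_0$ be $1$ on the line through the powers of $h$, and $0$ elsewhere. Given an admissible $G_i$ with a toll $\omega_i$, take the first element in the enumeration whose image is not conjugate to a power of $h$. Such an element exists because $G_i$ is non-elementary hyperbolic. Let $g_i$ generate the maximal cyclic subgroup containing that image. Proposition \ref{prop:step}, with $g=g_i$ and $J=i+1$, gives $G_{i+1}$ and $\omega_{i+1}$.

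Let $G$ be the direct limit. It is torsion-free, and each of its elements is conjugate to a power of $h$. None of the maps $G_i\to G_{i+1}$ is injective. So $G$ is not finitely presented, and hence not hyperbolic.

We claim that $\|g_i\|_{G_i}\to\infty$. Fix $j$, and let $c_i<\infty$ be the number of conjugacy classes of $G_i$ that have stable length at most $j$ and contain no power of $h$. For $i\ge j$, property (b) gives $c_{i+1}\le c_i$. By (a), the inequality is strict whenever $\|g_i\|_{G_i}\le j$. So this happens only finitely often.

Any path in $G$ between two powers of $h$ lifts to a path between the same powers in $G_i$, for all large $i$. Since $\omega_i\le1$, the line $\gamma$ through the powers of $h$ is a geodesic in $G$.

Now fix $Q\ge1$. For large $i$ we have $\max\{1/(i+1),1/\|g_i\|_{G_i}\}\le1/(2Q)$. By (c) and induction, there is an integer $r$ such that for all large $i$, every edge with $\omega_i>1/(2Q)$ has its endpoints within $r$ of $\langle h\rangle$.

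Consider a subpath of a $Q$-quasi-geodesic in $G$, of length $m$. Suppose that its endpoints are at distance $r+1$ from $h^a$ and $h^{a'}$, and that its vertices all stay at least $r+1$ from $\langle h\rangle$. Extend it by geodesics to $h^a$ and $h^{a'}$, and lift it to $G_i$ for large $i$. The toll $\omega_i$ gives $|a-a'|\le m/(2Q)+2(r+1)$. Therefore
\[
m\le Q\big(|a-a'|+2(r+1)\big)\le m/2+4Q(r+1),
\]
and $m\le8Q(r+1)$. So $\gamma$ is $M$-Morse for some gauge $M$. Every nontrivial element of $G$ has the form $uh^au^{-1}$ with $a\ne0$, and $u\gamma$ is an $M$-Morse axis for it. \qed

\end{document}
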